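\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathbb L}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\NU}{NU}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\mrc}{mrc}
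\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ex}{Ex}

\title[Log terminal singularities in the Grothendieck ring]{Log terminal singularities in the Grothendieck ring of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the quotient of the Grothendieck ring of varieties in characteristic zero obtained by identifying varieties of klt type with their resolutions. It is the free abelian group on birational classes of non-uniruled varieties, and a projective variety of klt type is sent to its maximal rationally connected quotient. In particular, the question of Larsen and Lunts on quotient singularities has a positive answer for every finite group action once rationally connected fibrations are collapsed. As an application, we show that a smooth complex projective variety $X$ is rationally connected if the series $\sum [X^n/A_n]t^n$ is rational. For a curve or a surface, this series is rational if and only if $X$ is rational.
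\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero. We write $K_0(\Var_k)$ for the Grothendieck ring of $k$-varieties and $\LL$ for the class of the affine line. Larsen and Lunts \cite{LL03} proved that $K_0(\Var_k)/(\LL)$ is the free abelian group $\Z[\SB_k]$ on stable birational types, with a smooth projective variety corresponding to its own type. The class of a singular variety, on the other hand, is a signed sum over the strata of a resolution. Their work on motivic zeta functions led them to ask whether this sum simplifies for finite quotients.

\begin{question}[{\cite[Question 6.7]{LL04}}]\label{question}
Let a finite group $G$ act on a smooth complex projective variety $X$, and let $Y\to X/G$ be a resolution. Is $[X/G]\equiv[Y]$ modulo $\LL$?
\end{question}

Esser and Scavia \cite{ES} showed that the answer is yes for abelian $G$, and that every counterexample to the stable Noether problem gives a negative answer. Shein \cite{Shein} then showed that the answer is yes for symmetric powers. It remains to understand how much birational information the class of $X/G$ retains in general. The same problem arises for the singular varieties produced by the minimal model program.

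Let $\NU_k$ be the set of birational classes of non-uniruled $k$-varieties. For a variety $X$, let $\cl X\in\NU_k$ be the class of its maximal rationally connected (MRC) quotient. This depends only on the stable birational type of $X$, so there is a motivic measure
\[\mrc\colon K_0(\Var_k)\to\Z[\NU_k]\]
which kills $\LL$ and sends a \emph{smooth} projective variety $X$ to $\cl X$. We say that a variety is \emph{of klt type} if, Zariski locally, it underlies a Kawamata log terminal pair. Our main result is the analogue of the Larsen--Lunts theorem for these varieties.

\begin{theorem}\label{main}
Let $k$ be a field of characteristic zero.
\begin{enumerate}
\item For every projective $k$-variety $X$ of klt type, $\mrc([X])=\cl X$.
\item Let $\mathfrak a\subset K_0(\Var_k)$ be the subgroup generated by the classes $[Y]-[X]$, where $Y\to X$ is a resolution of a projective variety of klt type. Then $\mrc$ induces an isomorphism
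\[K_0(\Var_k)/\mathfrak a\xrightarrow{\ \sim\ }\Z[\NU_k].\]
\end{enumerate}
\end{theorem}

Thus the class of a projective variety of klt type determines whether it is uniruled and whether it is rationally connected. Two non-uniruled ones with the same class are birational; for smooth varieties, see \cite{LS}. By (2), no finer motivic measure is insensitive to klt singularities. Statement (1) fails for log canonical singularities and for rational singularities, as projective cones over an elliptic curve and over an Enriques surface show.

Finite quotients of smooth varieties are of klt type, so we obtain a form of Question \ref{question} that holds for all actions.

\begin{corollary}\label{quotients}
In the situation of Question \ref{question}, $\mrc([X/G])=\mrc([Y])$. In particular, $\mu([X/G])=\mu([Y])$, where $\mu$ is the measure of Larsen and Lunts that sends a smooth projective variety to the basis element $\sum_ih^{i,0}s^i$ of the monoid ring of $1+s\Z[s]$.
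\end{corollary}

We deduce Theorem \ref{main} from a statement about individual fibers. A \emph{rationally connected fibration} is a projective surjective morphism of varieties whose geometric generic fiber is irreducible and rationally connected.

\begin{theorem}\label{fibers}
Let $f\colon Y\to X$ be either a resolution of a variety of klt type, or a rationally connected fibration between projective varieties of klt type. Then $\mrc([Y_x])=1$ in $\Z[\NU_{k(x)}]$ for every point $x$ of the scheme $X$. Moreover, $\mrc([f^{-1}(S)])=\mrc([S])$ for every locally closed subset $S\subset X$.
\end{theorem}

Hacon and McKernan \cite{HM} proved that the fibers of a resolution of a klt variety are rationally chain connected. Hogadi and Xu \cite{HX} found rationally connected subvarieties in degenerations of rationally connected varieties. The closest earlier work is that of de Fernex, Koll\'ar and Xu \cite{dFKX}, who proved that the dual complex is contractible in both settings. We follow their method of tracking strata through a minimal model program. We show in addition that the strata which disappear cancel in pairs with the same MRC quotient. An induction on dimension, carried out over all fields at once, then passes from fibers to total spaces.

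We apply these results to quotients by alternating groups. Kapranov's zeta function $\sum_n[X^n/S_n]t^n$ is rational for every complex curve, and for a complex surface exactly when the Kodaira dimension is negative \cite{LL04}. See \cite{Shein} for obstructions in higher dimension. Consider instead the \emph{alternating zeta function}
\[\zeta^A_X(t)\coloneqq\sum_{n\geq0}[X^n/A_n]\,t^n.\]
We call a power series \emph{rational} if its product with some polynomial of constant term $1$ is a polynomial.

\begin{theorem}\label{zeta}
Let $X$ be a smooth complex projective variety.
\begin{enumerate}
\item If $\zeta^A_X(t)$ is rational, even modulo $\LL$, then $X$ is rationally connected.
\item If $\dim X\leq2$, then $\zeta_X^A(t)$ is rational over $K_0(\Var_\C)$ if and only if $X$ is rational.
\end{enumerate}
\end{theorem}

We do not claim a converse to (1) in higher dimension. The converse in (2) rests on the following computation, in which no class is inverted.

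\begin{theorem}\label{affine}
For all $d,n\geq0$ we have $[(\A^d)^n/A_n]=\LL^{dn}$ in $K_0(\Var_\C)$. More generally, if $X$ is quasi-projective and $[X]=\sum_j\LL^{d_j}$, then
\[\zeta^A_X(t)=\prod_j(1-\LL^{d_j}t)^{-1}+\prod_j(1+\LL^{d_j}t)-1-[X]t.\]
\end{theorem}

For $S_n$ the first formula is due to Totaro \cite[Lemma 4.4]{Got}, while for general finite groups $[V/G]$ need not be a power of $\LL$ \cite{Eke}. The rationality of $\A^n/A_n$ was recently proved in \cite{Alt}. That theorem concerns a dense open subset and does not determine the class. We do not use it.

\subsection*{Notation}
All fields have characteristic zero, and all schemes are separated and of finite type over a field. A variety is an integral scheme, not necessarily geometrically integral. A resolution is a projective birational morphism from a smooth variety. For $f\colon Y\to X$ and $x\in X$, the fiber $Y_x$ is a scheme over the residue field $k(x)$. Our terminology for pairs is that of \cite{KM}.

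\section{Preliminaries}

\subsection{The MRC Measure}

The MRC quotient of a $k$-variety $X$ is by definition that of a smooth projective model. It is defined over $k$ \cite[IV.5]{Kol96}. By \cite{GHS} it is not uniruled, and $\cl Y=\cl X$ whenever there is a rationally connected fibration $Y\to X$. The product on $\Z[\NU_k]$ sends two varieties to the sum of the components of their product. The unit is $\cl{\Spec k}$, and $\cl X=1$ if and only if $X$ is geometrically irreducible and rationally connected.

A rationally connected fibration of smooth projective varieties induces isomorphisms on $H^i(\cO)$. Hence the measure $\mu$ factors through $\mrc$.

\begin{lemma}\label{kernel}
Let $\alpha\in K_0(\Var_k)$ be an integer combination of classes of schemes of dimension at most $e$, and suppose that $\mrc(\alpha)=0$. Then $\alpha$ is an integer combination of classes $[P]-[Q]$, where $P\to Q$ is a rationally connected fibration of smooth projective varieties of dimension at most $e$.
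\end{lemma}

\begin{proof}
By resolution of singularities, $\alpha$ is a combination of classes of smooth projective varieties of dimension at most $e$. Since $\Z[\NU_k]$ is free, $\alpha$ is a combination of differences $[V_1]-[V_2]$ of such classes with $\cl{V_1}=\cl{V_2}$. Choose a smooth projective model $B$ of the common quotient. Resolving the maps to $B$ gives rationally connected fibrations $V_1\leftarrow V_1'\to B\leftarrow V_2'\to V_2$.
\end{proof}

The next definition is modeled on the $\LL$-rational fibers of \cite{NS} and \cite{ES}.

\begin{definition}
A morphism $W\to S$ has \emph{RC-trivial fibers} if $\mrc([W_s])=1$ in $\Z[\NU_{k(s)}]$ for every point $s\in S$.
\end{definition}

It is not formal that this implies $\mrc([W])=\mrc([S])$, because the relations of Lemma \ref{kernel} involve projective varieties and those obtained by spreading out do not. We prove the implication in Proposition \ref{induction}.

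\begin{lemma}\label{smooth}
Let $Y'\to Y$ be a resolution of a smooth variety, and let $Y\to X$ be a morphism. Then $\mrc([Y'_x])=\mrc([Y_x])$ for all $x\in X$.
\end{lemma}

\begin{proof}
By weak factorization, every fiber of $Y'\to Y$ has class $1$ modulo $\LL$. Therefore $[Y'_x]\equiv[Y_x]$ modulo $\LL$; see \cite[Section 2.2]{ES}.
\end{proof}

\begin{remark}\label{closed}
A point $z$ of a variety $Z$ can be made closed by changing the ground field. Choose functions near $z$ which restrict to a transcendence basis of $k(z)/k$, and pass to the generic fiber of the resulting map to $\A^r$. This changes neither $\cO_{Z,z}$ nor any fiber over $z$.
\end{remark}

\subsection{Results from the Minimal Model Program}

We use the following facts. For the minimal model program over a field which is not algebraically closed, see \cite{LM}.

\begin{enumerate}
\item[(M1)] Let $(Y,\Gamma)$ be a $\Q$-factorial klt pair, projective over a quasi-projective variety $X$. If $Y\to X$ is birational, some $(K_Y+\Gamma)$-MMP over $X$ ends with a minimal model. If $K_Y+\Gamma$ is not pseudoeffective over $X$, some MMP over $X$ ends with a Mori fiber space \cite{BCHM}.

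\item[(M2)] The log canonical centers of a dlt pair $(Y,\Gamma)$, which we call its \emph{strata}, are the components of the intersections of components of $\lfloor\Gamma\rfloor$. An intersection of $r$ components is a disjoint union of strata of codimension $r$. The pair has simple normal crossings at the generic point of each stratum $W$. Moreover, $W$ is normal and carries a dlt pair with log canonical divisor $(K_Y+\Gamma)|_W$ \cite[Theorems 4.16 and 4.19]{Kol13}.

\item[(M3)] Let $(Y,\Gamma)$ be dlt and let $\varphi\colon Y\to Z$ be projective, with $\varphi_*\cO_Y=\cO_Z$ and $-(K_Y+\Gamma)$ ample over $Z$. If $B$ is a reduced union of strata, then $R^1\varphi_*\mathcal I_B=0$ \cite[Theorem 11.1]{Fuj}. Hence $\cO_Z\to\varphi_*\cO_B$ is surjective, and the nonempty fibers of $B\to Z$ are geometrically connected.

\item[(M4)] Over an algebraically closed field, a projective dlt pair with anti-ample log canonical divisor is rationally connected. See \cite{Zha,HM} for klt pairs; the dlt case follows by perturbing the boundary.

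\item[(M5)] If $V\to Z$ is a Mori fiber space with $V$ projective and klt, then $Z$ is of klt type. This follows from \cite[Theorem 0.2]{Amb} over $\bar k$, by averaging the Galois conjugates of the boundary.

\item[(M6)] Let $x$ be a $k$-point of an affine klt pair $(X,\Delta)$ of dimension at least $2$. There is a projective birational morphism $X'\to X$ whose reduced fiber over $x$ is a $\Q$-Cartier prime divisor $S$, such that $(X',S+\Delta')$ is plt and $-(K_{X'}+S+\Delta')$ is ample over $X$. Here $\Delta'$ is the strict transform of $\Delta$. This is \cite[Lemma 1]{Xu}. Its proof, which consists of tie-breaking on a log resolution followed by an MMP, applies over $k$.
\end{enumerate}

In (M6), the \emph{Koll\'ar component} $S$ is normal and geometrically connected. Thus $\cl S=1$ by (M2) and (M4).

\section{Log Terminal Singularities}

\subsection{Cancellation of Strata}

For a dlt pair $(Y,\Gamma)$, define
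\[\sigma(Y,\Gamma)\coloneqq\sum_W(-1)^{\operatorname{codim}W-1}\cl W\ \in\Z[\NU_k],\]
where $W$ runs over the strata. If $Y$ is smooth and $E=\lfloor\Gamma\rfloor$ is a projective simple normal crossings divisor, inclusion--exclusion gives $\sigma(Y,\Gamma)=\mrc([E])$. The next proposition is the counterpart for $\sigma$ of the collapsing theorem of \cite{dFKX}.

\begin{proposition}\label{step}
Let $(Y,\Gamma)$ be a $\Q$-factorial dlt pair. Let $\varphi\colon Y\to Z$ be a birational contraction of a $(K_Y+\Gamma)$-negative extremal ray $R$, and let $(Y^+,\Gamma^+)$ be the result of this step of the MMP. Suppose that $A\cdot R=0$ for some effective $\Q$-divisor $A$ with support $\lfloor\Gamma\rfloor$. Then $\sigma(Y,\Gamma)=\sigma(Y^+,\Gamma^+)$.
\end{proposition}

\begin{proof}
The two pairs agree over $Z\setminus\varphi(\Ex\varphi)$. The discrepancy of a divisor centered over $\varphi(\Ex\varphi)$ increases strictly \cite[Lemma 3.38]{KM}. Hence the strata of $(Y^+,\Gamma^+)$ are the birational transforms of the strata not contained in $\Ex\varphi$. We must show that the strata contained in $\Ex\varphi$ contribute zero.

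For any stratum $W$, the geometric generic fiber of $W\to\varphi(W)$ is normal by (M2) and connected by (M3). It is then rationally connected by (M2) and (M4). Therefore
\[\cl W=\cl{\varphi(W)}.\]
It now suffices to fix a point $z\in\varphi(\Ex\varphi)$ and to show that $\sum(-1)^{\operatorname{codim}W}=0$, where $W$ runs over the strata whose image is the closure of $z$.

Each component of $\lfloor\Gamma\rfloor$ is $\varphi$-ample, $\varphi$-anti-ample, or the pullback of a $\Q$-Cartier divisor on $Z$, according to its degree on $R$. Since $A\cdot R=0$, either some component is $\varphi$-ample or all are pullbacks. Only these properties will be used below. So by Remark \ref{closed} we may assume that $z$ is closed. The fiber $\Phi=\varphi^{-1}(z)$ is connected and of positive dimension. After shrinking $Z$, we may assume that $Z$ is affine and that every stratum meets $\Phi$.

Let $D_i$, $i\in I$, be the components of $\lfloor\Gamma\rfloor$. For $J\subset I$ put $D_J=\bigcap_{j\in J}D_j$, with $D_\emptyset=Y$. By (M3), any two strata meet, and each $D_J$ has at most one component. By induction on $|J|$, every $D_J$ is therefore nonempty and irreducible, of codimension $|J|$.

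Call $J$ \emph{vertical} if $D_J\subset\Phi$. A set containing a vertical set is vertical, and $\emptyset$ is not vertical. We have to prove that
\begin{equation}\label{sum}
\sum_{J\text{ vertical}}(-1)^{|J|}=0.
\end{equation}
We may assume that $I$ is vertical, since otherwise the sum is empty.

\begin{claim}\label{index}
There is an $i\in I$ such that $D_i$ is $\varphi$-ample and such that, if $\dim D_I=0$, the set $I\setminus\{i\}$ is vertical.
\end{claim}

Suppose first that $\dim D_I>0$. If no $D_i$ is $\varphi$-ample, then $D_I$ is the preimage of an intersection of $|I|$ effective $\Q$-Cartier divisors on $Z$. This intersection is $\{z\}$, so $\dim Z\leq|I|$. This contradicts $\dim D_I=\dim Z-|I|>0$.

Suppose now that $D_I$ is a point $w$. Choose $J$ maximal such that $D_J\cap\Phi$ has positive dimension. Then $J\neq I$. The reduced scheme $B=\bigcup_{j\notin J}D_{J\cup\{j\}}$ is finite over a neighborhood of $z$, so by (M3) it is a closed subscheme of that neighborhood. Thus $\mathfrak m_z$ generates the maximal ideal of $\cO_{B,w}$.

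If $|I\setminus J|\geq2$, then $B$ is cut out in $\cO_{D_J,w}$ by a product of at least two parameters. By Nakayama's lemma, $\mathfrak m_z$ then generates the maximal ideal of $\cO_{D_J,w}$ as well. This makes $w$ an isolated point of $D_J\cap\Phi$, which is connected and of positive dimension, a contradiction. So $J=I\setminus\{i\}$ for some $i$, and $D_J$ is a curve contained in $\Phi$. This curve meets $D_i$ and is not contained in it, so $D_i$ is $\varphi$-ample. This proves Claim \ref{index}.

Fix such an $i$. Equation \eqref{sum} follows if we show that $J\subset I\setminus\{i\}$ is vertical whenever $J\cup\{i\}$ is. Suppose that this fails for $J$, and put $W=D_{J\cup\{i\}}$. By the choice of $i$, we have $\dim W>0$. The prime divisor $W$ on the normal variety $D_J$ is the support of $D_i|_{D_J}$, so it is $\Q$-Cartier and $\varphi$-ample. Choose a function $h$ on $Z$ which vanishes at $z$ but not identically on $\varphi(D_J)$. On $D_J$ we can write
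\[\operatorname{div}(h\circ\varphi)=aW+H,\]
where $a>0$ and $H$ is effective and does not contain $W$. Take a complete curve $C\subset W$ not contained in $H$. Then $0=a\,W\cdot C+H\cdot C>0$, a contradiction.
\end{proof}

\begin{proposition}\label{local}
Every resolution $Y\to X$ of a variety of klt type has RC-trivial fibers.
\end{proposition}

\begin{proof}
Let $x\in X$. By Remark \ref{closed}, followed by extension of scalars to $k(x)$, we may assume that $x$ is a $k$-point of an affine klt pair $(X,\Delta)$. We may also assume that $\dim X\geq2$. By Lemma \ref{smooth}, it is enough to treat one resolution.

Take $X'$, $S$ and $\Delta'$ as in (M6), and let $g\colon Y\to X'$ be a log resolution of $(X',S+\Delta')$. The reduced fiber of $Y$ over $x$ is the support $E$ of $g^*S$. Let $E'$ be the sum of the $g$-exceptional prime divisors not contained in $E$. For a small rational $\epsilon>0$, put
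\[\Gamma=E+g_*^{-1}\Delta'+(1-\epsilon)E'.\]
Because $(X',S+\Delta')$ is plt,
\[K_Y+\Gamma=g^*(K_{X'}+S+\Delta')+F,\]
where $F$ is effective and its components are exactly the $g$-exceptional divisors.

The pair $(Y,\Gamma-\epsilon g^*S)$ is klt. By (M1) we can run an MMP for it over $X'$, ending with a minimal model $Y_m$. This is also an MMP for the dlt pair $(Y,\Gamma)$. At each step, the pullback of $S$ satisfies the hypothesis of Proposition \ref{step}. By the negativity lemma, $F$ is contracted on $Y_m$. The only stratum left on $Y_m$ is therefore the strict transform of $S$, and
\[\mrc([Y_x])=\sigma(Y,\Gamma)=\sigma(Y_m,\Gamma_m)=\cl S=1.\qedhere\]
\end{proof}

\subsection{Rationally Connected Fibrations}

Taking a cone turns a Mori fiber space into a birational contraction.

\begin{lemma}\label{cone}
Let $\psi\colon V\to Z$ be a Mori fiber space, with $V$ projective and klt.
\begin{enumerate}
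\item There are birational projective varieties $\bar T$ and $\bar C$ of klt type with $[\bar T]-[\bar C]=[V]-[Z]$.
\item If $V'\to V$ is a resolution, then $V'\to Z$ has RC-trivial fibers.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $m>0$ such that $L=\cO_V(-mK_V)$ is a $\psi$-very ample line bundle. Put
\[T=\Spec_V\bigoplus_{j\geq0}L^j,\qquad C=\Spec_Z\bigoplus_{j\geq0}\psi_*L^j.\]
Let $\bar T$ and $\bar C$ be the $\mathbb P^1$-bundle and the relative projective cone obtained by adding a copy of $V$ at infinity. The morphism $\bar T\to\bar C$ maps the zero section $T_0\cong V$ to $Z\subset C$ by $\psi$, and is an isomorphism elsewhere.

If $p\colon T\to V$ is the projection, then $K_T+T_0\sim_\Q p^*K_V$ and $T_0\sim mp^*K_V$. So the klt pair $(T,(1-\frac1m)T_0)$ has $\Q$-linearly trivial log canonical divisor. Since $T_0$ is contracted, this pair is crepant over the normal variety $C$, which is therefore klt. This proves (1).

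The morphism $\bar T\times_VV'\to\bar C$ is a resolution, and its fiber over $z\in Z$ has the same reduction as $V'_z$. Hence (2) follows from Proposition \ref{local}.
\end{proof}

\begin{proposition}\label{induction}
The following hold for every $d$ and every field $k$ of characteristic zero.
\begin{enumerate}
\item[$(a_d)$] Let $Y\to X$ be a rationally connected fibration of projective $k$-varieties, with $Y$ smooth of dimension at most $d$ and $X$ of klt type. Then $Y\to X$ has RC-trivial fibers.
\item[$(b_d)$] If a morphism of $k$-schemes $W\to S$ has RC-trivial fibers and $\dim W\leq d$, then $\mrc([W])=\mrc([S])$.
\end{enumerate}
\end{proposition}

\begin{proof}
A morphism with RC-trivial fibers is surjective, so $(b_{-1})$ is a statement about empty schemes. Assume that $(b_{d-1})$ holds over all fields.

We prove $(a_d)$ by induction on $r=\dim Y-\dim X$. The case $r=0$ is Proposition \ref{local}, and the case $\dim X=0$ is clear. Otherwise, by (M1), $Y$ is birational over $X$ to the total space of a Mori fiber space $V\to Z$. Let $Y'$ be a common resolution of $Y$ and $V$, and let $Z'\to Z$ be a resolution. The morphism $Y'\to Z$ has RC-trivial fibers by Lemma \ref{cone}. So does $Z'\to Z$, by (M5) and Proposition \ref{local}.

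For $x\in X$, the $k(x)$-schemes $Y'_x$ and $Z'_x$ have dimension at most $d-1$. Lemma \ref{smooth} and $(b_{d-1})$ over $k(x)$ give
\[\mrc([Y_x])=\mrc([Y'_x])=\mrc([Z_x])=\mrc([Z'_x]).\]
The last term is $1$, because $Z'\to X$ is a rationally connected fibration of relative dimension less than $r$.

Next we prove $(b_d)$. By noetherian induction, it is enough to prove the equality over some nonempty open subset of $S$. So we may take $S$ to be a smooth affine variety, with function field $K$. The generic fiber $W_K$ has dimension at most $d-\dim S$. By Lemma \ref{kernel},
\[[W_K]-1=\sum_jn_j([P_j]-[Q_j]),\]
where the $P_j\to Q_j$ are rationally connected fibrations of smooth projective $K$-varieties of dimension at most $d-\dim S$. This equality involves finitely many scissor relations. After shrinking $S$, it therefore spreads out to
\[[W]-[S]=\sum_jn_j([\mathcal P_j]-[\mathcal Q_j])\]
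in $K_0(\Var_k)$. Here each $\mathcal P_j\to\mathcal Q_j$ is a rationally connected fibration of smooth quasi-projective $k$-varieties of dimension at most $d$.

Extend one of these to a morphism $\bar{\mathcal P}\to\bar{\mathcal Q}$ of smooth projective compactifications. By properness, $\mathcal P$ is the full preimage of $\mathcal Q$. We have $\mrc([\bar{\mathcal P}])=\mrc([\bar{\mathcal Q}])$ by definition. By $(a_d)$, the morphism $\bar{\mathcal P}\setminus\mathcal P\to\bar{\mathcal Q}\setminus\mathcal Q$ has RC-trivial fibers, and $(b_{d-1})$ applies to it. Subtracting, we get $\mrc([\mathcal P])=\mrc([\mathcal Q])$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fibers}]
For a resolution, the first assertion is Proposition \ref{local}. For a rationally connected fibration, choose a resolution $Y'\to Y$. Then $\mrc([Y_x])=\mrc([Y'_x])$ by Propositions \ref{local} and \ref{induction}$(b_d)$, and this equals $1$ by $(a_d)$. The second assertion follows from the first and $(b_d)$.
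\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $Y\to X$ is a resolution, Theorem \ref{fibers} gives $\mrc([X])=\mrc([Y])=\cl Y=\cl X$. This proves (1) and shows that $\mathfrak a\subset\ker(\mrc)$. Surjectivity is clear.

By Lemma \ref{kernel}, it remains to show that $[P]\equiv[Q]$ modulo $\mathfrak a$ for a rationally connected fibration $P\to Q$ of smooth projective varieties. Birational projective varieties of klt type are congruent modulo $\mathfrak a$, as they have a common resolution. This settles relative dimension zero. In general, $P$ is birational over $Q$ to the total space of a Mori fiber space $V\to Z$. If $Z'$ is a resolution of $Z$, then Lemma \ref{cone}(1) and (M5) give $[P]\equiv[V]\equiv[Z]\equiv[Z']$. We conclude by induction on the relative dimension.
\end{proof}

\section{Alternating Powers}

In this section $k=\C$. We first deduce Theorem \ref{zeta}(1) from Theorem \ref{main}. The remaining two subsections prove Theorem \ref{affine}.

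\subsection{The MRC Quotients of Alternating Powers}

\begin{lemma}\label{nomaps}
Let $X$ and $B$ be smooth projective varieties, with $H^0(X,\Omega^1_X)=0$ and $B$ not uniruled. If $n\geq3$ and $0<\dim B<n$, there is no dominant $A_n$-invariant rational map $f\colon X^n\dashrightarrow B$.
\end{lemma}

\begin{proof}
Let $b=\dim B$. The differential $f^*\Omega^1_B\to\bigoplus_i\operatorname{pr}_i^*\Omega^1_X$ is generically injective. It remains so after projection to some set of at most $b$ summands. Choose an index $j$ outside this set. Let $p\in X^n$ be very general, and identify $X$ with the slice through $p$ in the $j$th direction. Then $f$ is defined on an open subset $X^\circ\subset X$ whose complement has codimension at least $2$.

The summands with $i\neq j$ are trivial on the slice. So there is a map $\alpha\colon f^*\Omega^1_B|_{X^\circ}\to\cO^b$ which is an isomorphism at $p$. Suppose that $\det\alpha$ vanishes on a divisor. A general complete intersection curve $C\subset X^\circ$ through $p$ meets this divisor, so $f^*K_B\cdot C<0$. By \cite{MM}, there is then a rational curve through the very general point $f(p)$ of $B$, which is impossible.

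Hence $f^*\Omega^1_B|_{X^\circ}$ is trivial. The $j$th component of the differential is thus given by $1$-forms on $X^\circ$. These extend to $X$, so they vanish. Therefore $f$ does not depend on the $j$th variable. As $A_n$ is transitive, $f$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeta}(1)]
By Theorem \ref{main}, the image of $\zeta^A_X(t)$ under $\mrc$ is $\sum a_nt^n$, where $a_n=\cl{X^n/A_n}$. Rationality gives a recurrence $a_n=\sum_{j=1}^Nq_ja_{n-j}$ for large $n$ in the monoid ring $\Z[\NU_\C]$. Since $a_n$ is a basis element, it is the product of some $a_{n-j}$ with a basis element occurring in $q_j$. By induction, there are finitely many non-uniruled smooth projective varieties $B_1,\dots,B_r$ of positive dimension such that
\[a_n=\cl{B_1}^{e_1(n)}\cdots\cl{B_r}^{e_r(n)}\qquad\text{for all }n.\]

We first show that $H^1(X,\cO)=0$, by a boundedness argument of the kind used in \cite{LL04}. For a smooth projective variety $V$, put $h(V)=\sum_i\dim H^i(V,\cO)s^i$. Quotient singularities are rational, so
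\begin{equation}\label{hodge}
\sum_i\dim H^i(X^n,\cO)^{A_n}s^i=\prod_jh(B_j)^{e_j(n)}.
\end{equation}
Suppose that $n\geq i+2$. Then $A_n$ can move any K\"unneth summand of $H^i(X^n,\cO)$ to one supported on the first $i$ factors. The coefficient of $s^i$ is therefore at most $\dim H^i(X^i,\cO)$. It follows that $e_j(n)$ is bounded whenever $h(B_j)\neq1$, so the polynomials \eqref{hodge} have bounded degree. But a nonzero class $\omega\in H^1(X,\cO)$ would give a nonzero $A_n$-invariant class $\omega^{\otimes n}$ of degree $n$ for every $n$.

By Hodge symmetry, Lemma \ref{nomaps} now applies. It shows that all $e_j(n)$ vanish for large $n$. For such $n$, the variety $X^n/A_n$ is rationally connected.

Let $R$ be a smooth projective model of the MRC quotient of $X$. Then $\Sym^nR$ is rationally connected too. We have $\dim R\neq1$ because $H^1(R,\cO)=0$. Suppose that $\dim R\geq2$. Then $R^n\to\Sym^nR$ is \'etale in codimension one, and $\Sym^nR$ has canonical singularities \cite{AA}. As $K_R$ is pseudoeffective \cite{BDPP}, so is the canonical class of a resolution of $\Sym^nR$. This contradicts rational connectedness. Hence $R$ is a point.
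\end{proof}

\subsection{Euler Products with Signs}

We need a version of the power structure of \cite{GLM} and of the Euler products of \cite{Bil} which keeps track of double covers.

For a variety $B$, let $\mathcal R_B$ be the Grothendieck ring of pairs $(Z,\chi)$, where $Z$ is a $B$-scheme and $\chi$ is a $\mu_2$-torsor on $Z$. We also view $\chi$ as a rank one local system of abelian groups. Multiplication is given by fiber product over $B$ and tensor product. We omit $\chi$ when it is trivial, and $B$ when it is a point. For a unit $u$, we write $\sqrt u$ for the torsor of its square roots.

Given pairs $(Z_i,\chi_i)$ over $B$ for $i\geq1$, which we may cut into affine pieces, define
\[\prod_B\Big(1+\sum_i[Z_i,\chi_i]t^i\Big)\coloneqq\sum_n[W_n,\chi]t^n\ \in\mathcal R[[t]].\]
Here $W_n$ parametrizes the finite subsets of $\coprod Z_i$ which map injectively to $B$ and have total degree $n$, a point of $Z_i$ having degree $i$. The stalk of $\chi$ is the tensor product of the stalks at these points, formed with the Koszul sign rule. That is, monodromy which permutes the points of odd degree also contributes the sign of that permutation. Leaving out this sign defines the \emph{unsigned} product.

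Superimposing two configurations shows that both products are multiplicative in the series. By induction on $N$, the group $1+t\mathcal R_B[t]/(t^N)$ is the group completion of the monoid of truncated series whose coefficients are pairs, taken up to cutting into pieces. So both products extend to $t$-adically continuous homomorphisms
\[1+t\mathcal R_B[[t]]\to1+t\mathcal R[[t]].\]
For $P\in1+t\mathcal R[[t]]$, we write $P^B$ for the signed product of its pullback to $B$.

The torsor $\chi^{\boxtimes m}$ on $Z^m$ descends to a torsor $\chi^{(m)}$ on $\Sym^mZ$. Splitting a zero-cycle along the fibers over $B$ shows that the unsigned product sends
\begin{equation}\label{symm}
\sum_m[\Sym^m_BZ,\chi^{(m)}]t^{im}\quad\text{to}\quad\sum_m[\Sym^mZ,\chi^{(m)}]t^{im}.
\end{equation}
For even $i$, the signed product does the same. By Totaro's lemma \cite[Lemma 4.4]{Got}, the morphism $\Sym^m(Z\times\A^1)\to\Sym^mZ$ is piecewise a vector bundle of rank $m$. Hence replacing $Z$ by $Z\times\A^j$ multiplies the $m$th terms in \eqref{symm} by $\LL^{jm}$.

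For a quasi-projective variety $X$, put $F_X(t)=(1+t)^X$. Its $n$th coefficient is the space of $n$-element subsets of $X$, together with the sign torsor. The assignment $X\mapsto F_X$ turns scissor relations into products, and $F_{X\times B}=(F_X)^B$.

Let $\delta\colon\mathcal R\to K_0(\Var_\C)$ be the $K_0(\Var_\C)$-linear map with $\delta[Z,\chi]=[\widetilde Z]-[Z]$, where $\widetilde Z$ is the double cover given by $\chi$. For $n\geq2$, the morphism $X^n/A_n\to\Sym^nX$ is the sign torsor over the locus of distinct points, and is bijective over the complement. Therefore
\begin{equation}\label{compare}
\zeta^A_X(t)=\sum_n[\Sym^nX]t^n+\delta F_X(t)-1-[X]t.
\end{equation}

Let $\kappa=[\Gm,\sqrt u]$, where $u$ is the coordinate on $\Gm$. Then $\kappa^2=(\LL-1)\kappa$ and $\delta(\kappa)=0$. So $\mathcal A=\Z[\LL]+\Z[\LL]\kappa$ is a subring of $\mathcal R$, and $\delta$ restricts to a ring homomorphism $\mathcal A\to\Z[\LL]$. Put $\mathcal G=1+t\mathcal A[[t]]$ and $F=F_{\A^1}$. Every element of $\mathcal G$ is a convergent product of integer powers of the series
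\[(1-\LL^jt^i)^{-1}\ (i\text{ even}),\qquad1+\LL^jt^i\ (i\text{ odd}),\qquad E_{i,j}\coloneqq1+\sum_{m\geq1}\LL^{jm+m-1}\kappa\,t^{im}.\]

\begin{lemma}\label{generators}
The operation $P\mapsto P^{\A^1}$ sends these three series to $(1-\LL^{j+1}t^i)^{-1}$, $F(\LL^jt^i)$ and $E_{i,j+1}$, respectively.
\end{lemma}

\begin{proof}
The first case is \eqref{symm}, since $[\Sym^m\A^j]=\LL^{jm}$. In the second case, the configurations of $m$ points form a vector bundle of rank $jm$ over the space of $m$-element subsets of $\A^1$.

For the third case, note that $\Sym^m\Gm=\A^{m-1}\times\Gm$, with last coordinate the product of the points. So the $m$th coefficient of $E_{i,j}$ is the class of $\Sym^m(\Gm\times\A^j)$ with the torsor $(\sqrt u)^{(m)}$. By \eqref{symm}, the unsigned product is $E_{i,j+1}$.

To compare it with the signed product, represent each coefficient of $E_{i,j}$ by a pair $(\A^c\times\Gm,\sqrt u)$. Let $x_1,\dots,x_r\in\A^1$ be the positions of the points of a given odd degree, and let $u_1,\dots,u_r$ be their $\Gm$-coordinates. The automorphism
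\[u_a\mapsto u_a\prod_{b\neq a}(x_a-x_b)\]
multiplies $u_1\cdots u_r$ by the discriminant of the $x_a$, up to sign. The square roots of the discriminant form the sign torsor, so the two products agree.
\end{proof}

\subsection{The Calogero--Moser Space}

We compute $F$ by stratifying one variety in two ways. Let $\mathcal C_n$ be the space of isomorphism classes of quadruples $(M,N,v,w)$, where $M$ and $N$ are endomorphisms of an $n$-dimensional vector space $V$, $v\in V$, $w\in V^*$, and
\[MN-NM+1=vw.\]
We use the following results of Wilson \cite{Wil}; see also \cite{FG}.

\begin{enumerate}
\item[(W1)] Such quadruples have no nontrivial automorphisms. The space $\mathcal C_n$ is a smooth affine variety, and it carries a universal quadruple.
\item[(W2)] Let $\mathcal C^0_m\subset\mathcal C_m$ be the reduced locus where $M$ is nilpotent. Decompose $V=\bigoplus V_x$ into generalized eigenspaces of $M$. Taking the diagonal blocks of $(M-x,N,v,w)$ gives a bijection from the locus where $M$ has spectrum $\sum m_x[x]$ to $\prod_x\mathcal C^0_{m_x}$.
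\item[(W3)] The scheme $\mathcal C_m^0$ is a finite disjoint union of affine spaces. Each of them is contracted to a point by the $\Gm$-action $(M,N)\mapsto(s^{-1}M,sN)$.
\end{enumerate}
By the symmetry $(M,N)\mapsto(N,-M)$, the analogous statements hold for the spectrum of $N$. We write $\mathcal C'_m$ for the locus where $N$ is nilpotent.

\begin{proposition}\label{cm}
The series $F$ belongs to $\mathcal G$.
\end{proposition}

\begin{proof}
Let $\mathcal Z_n\subset\mathcal C_n$ be the fixed locus of the involution
\[\iota(M,N,v,w)=(M^t,-N^t,w^t,v^t).\]
At a point of $\mathcal Z_n$ there is a unique isomorphism $q\colon V\to V^*$ from the quadruple to its image. The transpose $q^t$ is another such isomorphism, so $q=q^t$. Thus $V$ carries a nondegenerate quadratic form, for which $M$ is self-adjoint and $N$ is skew-adjoint. Let $\chi$ be the orientation torsor of this form, and put
\[Z(t)=\sum_n[\mathcal Z_n,\chi]t^n.\]
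The orientation torsor of an orthogonal direct sum is the tensor product of those of the summands, formed with the Koszul sign rule.

The involution $\iota$ commutes with $\Gm$ and permutes the affine spaces in (W3). If it preserves one of them, it acts linearly in suitable coordinates, because it preserves a positive grading of the coordinate ring. So the fixed loci of $\iota$ on $\mathcal C_m^0$ and on $\mathcal C'_m$ are disjoint unions of affine spaces, on which $\chi$ is trivial.

We first stratify by the spectrum of $M$. The spaces $V_x$ are mutually orthogonal, and the bijection (W2) commutes with $\iota$. It is a morphism on each stratum with given multiplicities, hence a piecewise isomorphism. Therefore
\begin{equation}\label{first}
Z(t)=P(t)^{\A^1},\qquad P(t)=\sum_m[(\mathcal C_m^0)^\iota]t^m=1+t+\cdots\in\Z[\LL][[t]].
\end{equation}

Now we stratify by the spectrum of $N$. The involution exchanges the blocks at $\lambda$ and $-\lambda$. A fixed point thus consists of an $\iota$-fixed block at $0$ and, for each pair $\pm\lambda\neq0$ of multiplicity $m$, a point of
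\[Q_m=(\Gm\times\mathcal C'_m)/\langle(-1,\iota)\rangle\]
lying over $u=\lambda^2$. On the corresponding $2m$-dimensional orthogonal summand, $N$ is skew-adjoint with determinant $(-u)^m$. The determinant of the skew form $qN$ is the square of its Pfaffian, so the orientation torsor on $Q_m$ is $\sqrt{u^m}$. Hence
\begin{equation}\label{second}
Z(t)=\Big(\sum_m[(\mathcal C'_m)^\iota]t^m\Big)\cdot\prod_{\Gm}\Big(1+\sum_{m\geq1}[Q_m,\sqrt{u^m}]t^{2m}\Big).
\end{equation}

We claim that \eqref{second} lies in $\mathcal G$. The first factor has coefficients in $\Z[\LL]$. For the second, let $\widetilde{\mathbb G}_{\mathrm m}\to\Gm$ be the squaring map, and let $\mathcal B\subset\mathcal R_{\Gm}$ be the $\Z[\LL]$-span of the three classes
\[[\Gm],\qquad[\Gm,\sqrt u],\qquad[\widetilde{\mathbb G}_{\mathrm m}].\]
This is a subring, and it contains $[Q_m,\sqrt{u^m}]$. Indeed, an affine space preserved by $\iota$ contributes a vector bundle over $\Gm$, and two affine spaces exchanged by $\iota$ contribute one over $\widetilde{\mathbb G}_{\mathrm m}$.

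The ring $\mathcal B$ also contains the relative symmetric powers of these three pairs and of their products with affine spaces. So the series inside the Euler product is a convergent product of integer powers of series as on the left of \eqref{symm}, with $i$ even. In each of them $Z\cong\Gm\times\A^j$, and $\chi$ is trivial or $\sqrt u$. The corresponding series on the right of \eqref{symm} lie in $\mathcal G$. This proves the claim.

Finally, write $P=(1+t)P_1$. Then $P_1$ is a product of integer powers of series of the first two kinds in Lemma \ref{generators}, with $i\geq2$. By that lemma, the coefficient of $t^n$ in $P_1^{\A^1}$ is a polynomial over $\Z[\LL]$ in the coefficients of $F$ of degree at most $n/3$. By \eqref{first},
\[F=Z(t)/P_1^{\A^1}.\]
Induction on $n$ shows that all coefficients of $F$ lie in $\mathcal A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
By Lemma \ref{generators} and Proposition \ref{cm}, the group $\mathcal G$ is stable under $P\mapsto P^{\A^1}$. Hence $F_{\A^d}\in\mathcal G$ for all $d$, and \eqref{compare} shows that $[(\A^d)^n/A_n]\in\Z[\LL]$. This quotient has the same compactly supported rational cohomology as $\A^{dn}$. Comparing Hodge--Deligne polynomials, we find that its class is $\LL^{dn}$.

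By \eqref{compare} again, $\delta F_{\A^d}=1+\LL^dt$. If $[X]=\sum_j\LL^{d_j}$, then $F_X=\prod_jF_{\A^{d_j}}$. As $\delta$ is multiplicative on $\mathcal A$, the formula for $\zeta^A_X(t)$ follows from \eqref{compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeta}(2)]
A rationally connected complex variety of dimension at most $2$ is rational, so one implication follows from (1). Conversely, a smooth projective rational variety of dimension at most $2$ has class $1$, $1+\LL$ or $1+b\LL+\LL^2$ with $b\geq1$, and Theorem \ref{affine} applies.
\end{proof}

\end{document}
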